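\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}

\title{Monotonicity of the value function\\ for optimal stopping under rough volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study European and American claims with convex, possibly path-dependent, pay-off on an asset $dX=Xf(Y)\,dB$, where $Y$ solves a stochastic Volterra equation whose noise is correlated with $B$. If the kernel of this equation is completely positive, then the value increases with the initial level and with the drift of $Y$, whatever the correlation. This applies to the rough Bergomi and rough Heston models. For lognormal volatility with negative correlation, complete positivity is also necessary, and we determine all shifts of the initial curve which always raise prices. For the fractional kernel, scaling up the volatility always raises put prices if and only if $H\le 1/2$. We also express vega as a positive average of gamma, and deduce that any single put completes the rough Bergomi market.
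\end{abstract}

\noindent\emph{AMS classification.} Primary 60G40; secondary 60H20, 91G20.\\
\emph{Keywords.} Optimal stopping, convex order, rough volatility, completely positive kernel, American option, market completion.

\section{Introduction}

Let $X$ be the discounted price of an asset and let $Y$ be the factor driving its volatility. On a finite interval $[0,T]$ we assume that
\begin{align}
dX_t&=X_t\sigma_t\,dB_t,\qquad \sigma_t=f(t,Y_t),\qquad X_0=x>0,\label{X}\\
Y_t&=y(t)+\int_0^tK(t-s)\bigl\{b(s,Y_s)\,ds+\eta(s,Y_s)\,dW_s\bigr\}.\label{Y}
\end{align}
Here $B,W$ are Brownian motions with $\langle B,W\rangle_t=\rho t$, the function $f\ge0$ is nondecreasing in its second argument, and $y$ is a continuous initial curve. If $K\equiv1$ and $y$ is constant, then $Y$ is a diffusion. The kernel $K(t)=t^{H-1/2}$ gives rough volatility for $H<1/2$ \cite{BFG,ER} and long memory for $H>1/2$ \cite{CR}.

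We ask whether more volatility makes an option more valuable. More precisely, we study how the value function
\begin{equation}\label{v}
v(x,y)=\sup_{0\le\tau\le T}E\,g(\tau,X)
\end{equation}
and its European counterpart $E\,g(T,X)$ depend on $y$ and $b$. The gain $g(t,\cdot)$ is a convex functional of the path up to time $t$. Interest and dividends are absorbed in $g$.

The difficulty is already present in the \emph{lognormal model}
\begin{equation}\label{logn}
\sigma_t=\exp\Bigl\{y(t)+\nu\int_0^tK(t-s)\,dW_s\Bigr\},\qquad \nu>0,
\end{equation}
of which the rough Bergomi model is a special case. Adding a positive constant to $y$ multiplies every volatility path by the same factor. If $\rho=0$, conditioning on $W$ shows that European prices go up. If $\rho\ne0$, the conditional mean of $X_T$ changes too, and this argument gives nothing. The answer turns out to depend on the memory of the volatility.

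A kernel is \emph{completely positive} if its convolution with some nonnegative nonincreasing measure is identically one (Definition~\ref{cp}). The fractional kernel has this property exactly when $H\le1/2$. Write $y\preceq y'$ if $y'-y=K*\mu$ for a measure $\mu\ge0$. For a completely positive kernel this holds whenever $y'-y$ is nonnegative and nondecreasing. Our results are as follows.

\begin{itemize}
\item \emph{Monotonicity} (Theorems~\ref{main} and~\ref{weak}). If $K$ is completely positive, $y\preceq y'$ and $b\le b'$, then the European and the American values are ordered, for every $\rho\in[-1,1]$. For unbounded gains the asset prices are required to be true martingales.

\item \emph{A formula for vega} (Theorem~\ref{vega}). In the lognormal model with $|\rho|<1$, the derivative of a put price in a direction $K*\mu\neq0$ is the strike times an explicit, strictly positive density. For $K(t)=t^{H-1/2}$, $H<1/2$, and a test function $\phi$, the derivative under the shift $y\mapsto y+\varepsilon$ is
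\begin{equation}\label{introvega}
\frac{d}{d\varepsilon}E\,\phi(X_T)=E\int_0^T\sigma_t^2\,\Gamma\bigl(X_Te^{\rho\nu I_t}\bigr)\,dt,
\qquad I_t=\int_0^\infty\sigma_{t-S_u}1_{\{S_u\le t\}}\,du.
\end{equation}
Here $\Gamma(x)=x^2\phi''(x)$, and $S$ is an independent stable subordinator with potential density $K$.

\item \emph{Necessity} (Theorem~\ref{nec}). In the lognormal model with $\rho<0$, put prices always increase with the level and the drift of $\log\sigma$ \emph{only if} $K$ is completely positive. In that case the shifts $K*\mu$ are the \emph{only} shifts of $y$ which always raise prices.
\end{itemize}

Thus there is a transition at $H=1/2$ (Corollary~\ref{frac}). In the rough Bergomi model, doubling the volatility raises the price of every European put. For each $H>1/2$, $\nu>0$ and $\rho<0$ there is an initial curve for which doubling the volatility makes some put strictly cheaper.

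Comparison theorems in which one of the two models is a one-dimensional diffusion are classical \cite{BGW,EJS,Ek}, and the examples in \cite{EJS} show that path-dependent volatility can destroy them. For volatility driven by a diffusion, European options were treated by Bajeux-Besnainou and Rochet \cite{BR}, Romano and Touzi \cite{RT}, Henderson \cite{He} and Hobson \cite{Ho}. The aim of \cite{BR,RT} was to decide when an option completes the market. American options were treated by Touzi \cite{To}, by Assing, Jacka and Ocejo \cite{AJO}, whose paper is our starting point, and by Lamberton and Terenzi \cite{LT}. See \cite{JKO} for recent work on the resulting exercise boundary. In these papers the volatility factor is a one-dimensional Markov process. In particular, the time-change used in \cite{AJO,Ho} needs an autonomous equation for $Y$ in the new clock, and it destroys the convolution structure of \eqref{Y}.

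For Volterra equations, Alfonsi \cite{Al} and Ca\~nadas and Friesen \cite{CF} proved pathwise comparison theorems, and \cite{CF} shows that these need a condition on the kernel. Jourdain and Pag\`es \cite{JP} proved convex ordering, with an application to VIX options. These results concern $Y$ rather than $X$. They do not decide our question, because in \eqref{logn} the volatility paths are ordered for every kernel while the prices need not be. Hedging in rough models has used forward variance or variance swaps as the additional asset \cite{ER,FHT}. We know of no earlier proof that vega is nonnegative in the correlated rough Bergomi model, even for a European put.

Our proof of monotonicity separates diffusion from memory, as the splitting schemes of \cite{Al,CF} do. We discretize $K$ by Lubich's convolution quadrature \cite{Lu}, which turns a completely positive kernel into a renewal sequence. The factor then diffuses between grid points, and at each grid point it is reset to a nonnegative combination of its past values. The resets do not move $X$. This lets us propagate convexity in the past of $X$ jointly with monotonicity in the past of $Y$, using the argument of \cite{RT} on each diffusion step. Both properties survive the maximum in the dynamic programming equation.

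Section~\ref{s2} carries this out for Lipschitz coefficients, and Section~\ref{s3} passes to equations which are only weakly well posed. Sections~\ref{s4} and~\ref{s5} prove the vega formula and the necessity theorem. Section~\ref{s6} gives consequences for early exercise, model uncertainty, market completion and calibration. Section~\ref{s7} treats specific models. Two convergence proofs are in the Appendix.

Two limitations should be stated. Unlike \cite{AJO}, we need the equation for $X$ to be linear in $X$ and the gain to be convex. Also, necessity is proved only for $\rho<0$, and our counterexamples use specially designed initial curves.

\section{The Lipschitz case}\label{s2}

We enlarge the model in two ways. Let $N$ be a c\`adl\`ag $\R^d$-valued process, independent of $(B,W)$, with $N_0$ deterministic. Let $(\F_t)$ be the completed filtration generated by $(B,W,N)$. Let $m$ be a progressive process with $\sup_{t\le T}E|m_t|^p<\infty$ for all $p$. We take $\sigma_t=f(t,Y_t,N_t)$ in \eqref{X}, where
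\begin{equation}\label{Ym}
Y_t=y(t)+\int_0^tK(t-s)\bigl\{(b(s,Y_s)+m_s)\,ds+\eta(s,Y_s)\,dW_s\bigr\}.
\end{equation}
We write $v(x,y;m)$ for the supremum \eqref{v} over $(\F_t)$-stopping times. The assumptions are the following.

\begin{itemize}
\item[(C1)] The kernel $K\in L^2_{\rm loc}[0,\infty)$ is nonnegative and not a.e.\ zero. For some $\gamma>0$ and every $T<\infty$,
\[
\int_0^\varepsilon K(t)^2dt+\int_0^T\bigl(K(t+\varepsilon)-K(t)\bigr)^2dt=O(\varepsilon^\gamma)\qquad(\varepsilon\downarrow0).
\]
\item[(C2)] The functions $b,\eta:[0,T]\times\R\to\R$ are continuous, and Lipschitz in the second argument uniformly in the first. The function $f:[0,T]\times\R\times\R^d\to[0,\infty)$ is continuous, and nondecreasing in the second argument.
\item[(C3)] The gain $g$ is continuous on $[0,T]\times C([0,T];(0,\infty))$. For each $t$, the map $\omega\mapsto g(t,\omega)$ is convex and depends only on $\omega|_{[0,t]}$. Moreover $|g(t,\omega)|\le C(1+\omega_t+\int_0^t\omega_s\,ds)$.
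\end{itemize}

Under (C1) and (C2), equation \eqref{Ym} has a unique continuous solution, and $\sup_tE|Y_t|^p<\infty$ for all $p$. This is the usual Picard iteration; see \cite[Lemmas 2.4 and 3.1, Theorem 3.3]{ALP}. The symbol $*$ denotes convolution on $[0,\infty)$.

\begin{definition}\label{cp}
The kernel $K$ is \emph{completely positive} if $K*L=1$ a.e.\ for a measure $L(dt)=\ell_0\delta_0(dt)+\ell(t)\,dt$, where $\ell_0\ge0$ and $\ell$ is nonnegative, nonincreasing and locally integrable. For $h\in L^2[0,T]$ we write $h\succeq0$ if $h=K*\mu$ a.e.\ for a finite measure $\mu\ge0$ on $[0,T]$. We write $y\preceq y'$ if $y'-y\succeq0$.
\end{definition}

\begin{remark}\label{cprem}
(i) For $\lambda>0$ define $r_\lambda$ and $s_\lambda$ by
\[
r_\lambda+\lambda K*r_\lambda=K,\qquad s_\lambda+\lambda K*s_\lambda=1.
\]
Cl\'ement and Nohel \cite[Theorem 2.2]{CN} proved that a nonzero kernel is completely positive if and only if $r_\lambda\ge0$ and $s_\lambda\ge0$ for all $\lambda>0$.

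(ii) Every nonzero, locally integrable, completely monotone kernel is completely positive \cite[Theorem 5.5.4]{GLS}. Examples are $t^{H-1/2}e^{-\kappa t}$ with $0<H\le1/2$ and $\kappa\ge0$, and positive combinations of such kernels.

(iii) Let $K$ be completely positive. If $h$ is bounded, nonnegative and nondecreasing, then $h=1*dh=K*(L*dh)$, so $h\succeq0$. A continuous $h$ satisfies $h\succeq0$ if and only if $L*h$ is nonnegative and nondecreasing; this function is then the distribution function of $\mu$.
\end{remark}

We begin with a single diffusion step. The argument is that of Romano and Touzi \cite{RT}, applied to a terminal function which also depends on the factor.

\begin{lemma}\label{step}
Assume {\rm(C2)}, with $f=f(t,z)$ bounded. Let $U:(0,\infty)\times\R\to\R$ be continuous, convex in its first argument and nondecreasing in its second, with $|U(x,z)|\le C(1+x)$. For progressive $m$ with $E\int m_t^2\,dt<\infty$, let $(X^m,Y^m)$ solve
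\[
dX=Xf(t,Y)\,dB,\qquad dY=(b(t,Y)+m_t)\,dt+\eta(t,Y)\,dW
\]
on $[s_0,s_1]$, starting from $(x,z)$. Put $QU(x,z)=E\,U(X^0_{s_1},Y^0_{s_1})$. Then:
\begin{itemize}
\item[\rm(i)] $QU$ is nondecreasing in $z$;
\item[\rm(ii)] $E\,U(X^m_{s_1},Y^m_{s_1})\ge QU(x,z)$ if $m\ge0$, and the reverse inequality holds if $m\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $b,\eta,f$ are smooth and bounded together with all their derivatives, and that $U(e^l,z)$ is smooth with each derivative bounded by a multiple of $1+e^l$. Let $\phi(t,l,z)$ be the expectation of $U(X^0_{s_1},Y^0_{s_1})$ when the process starts from $(e^l,z)$ at time $t$. By differentiation of the stochastic flow, $\phi$ is smooth in $(l,z)$ with bounds of the same kind. It solves $\phi_t+\mathcal A\phi=0$, where
\[
\mathcal A=\tfrac12f^2(\partial_{ll}-\partial_l)+\rho f\eta\,\partial_{lz}+\tfrac12\eta^2\partial_{zz}+b\,\partial_z .
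\]
We have $X^0_{s_1}=e^lR$, where $(R,Y^0_{s_1})$ does not depend on $l$. So $\phi$ is convex in $e^l$, that is, $\phi_{ll}-\phi_l\ge0$. The derivative $w=\phi_z$ satisfies $w(s_1,\cdot)\ge0$ and
\[
w_t+\mathcal Aw+\rho(f\eta)_z\,w_l+\eta\eta_z\,w_z+b_z\,w=-ff_z(\phi_{ll}-\phi_l)\le0 .
\]
The coefficients are smooth and bounded, so the Feynman--Kac formula gives $w\ge0$. This proves (i). Part (ii) follows from It\^o's formula, which gives
\[
E\,U(X^m_{s_1},Y^m_{s_1})-QU(x,z)=E\int_{s_0}^{s_1}m_t\,w(t,\log X^m_t,Y^m_t)\,dt.
\]

In general, truncate and mollify $b$ and $\eta$, mollify $f$, and mollify $U(e^l,z)$ in the variables $(l,z)$. Use nonnegative mollifiers of compact support. The monotonicity, convexity, Lipschitz and growth assumptions are preserved, with uniform constants, and all four functions converge locally uniformly. The solutions converge in probability, and their $X$-components are bounded in $L^2$. Both assertions therefore pass to the limit.
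\end{proof}

Next we discretize the memory. Fix $n$, and put $\delta=T/n$ and $t_i=i\delta$. For a sequence $(\phi_i)_{0\le i<n}$, let $\bar\phi^n$ be the step function equal to $\phi_i$ on $[t_i,t_{i+1})$.

\begin{lemma}\label{renewal}
Let $K$ be completely positive and satisfy {\rm(C1)}, and let $h\succeq0$. For each $n$ there are nonnegative numbers $K_i,h_i,q_i$ such that
\begin{equation}\label{ren}
K_i=\sum_{j<i}q_{i-j}K_j\quad(i\ge1),\qquad h_i\ge\sum_{j<i}q_{i-j}h_j\quad(i\ge0),
\end{equation}
and such that $\bar K^n\to K$ and $\bar h^n\to h$ in $L^2[0,T]$.
\end{lemma}

\begin{proof}
Extend $h=K*\mu$ to $[0,\infty)$ by the same formula. With the Poisson weights $\chi_i(t)=e^{-t/\delta}(t/\delta)^i/i!$, set
\[
K_i=\frac1\delta\int_0^\infty\chi_iK\,dt,\qquad h_i=\frac1\delta\int_0^\infty\chi_ih\,dt,\qquad L_i=\int\chi_i\,dL,\qquad \mu_i=\int\chi_i\,d\mu .
\]
The finiteness of $K_i,h_i$ and the $L^2$-convergence are proved in the Appendix. Since $\sum_{j\le i}\chi_j(s)\chi_{i-j}(t)=\chi_i(s+t)$ and $\int_0^\infty\chi_i\,dt=\delta$, we have
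\[
\sum_{j\le i}K_jL_{i-j}=1,\qquad h_i=\sum_{j\le i}K_{i-j}\mu_j .
\]
In particular $L_0>0$. The gamma densities $\chi_i/\delta$ increase stochastically with $i$, the function $\ell$ is nonincreasing, and the atom of $L$ contributes only to $L_0$. Hence $(L_i)$ is nonincreasing, and $q_i=(L_{i-1}-L_i)/L_0\ge0$. Subtracting the first identity at $i-1$ from the one at $i$ gives the equation for $K_i$ in \eqref{ren}. Inserting this into the second identity gives $h_i-\sum_{j<i}q_{i-j}h_j=K_0\mu_i\ge0$.
\end{proof}

Given real numbers $(y_i)$, define $(X^n,Y^n)$ successively on the intervals $[t_i,t_{i+1})$ by
\begin{equation}\label{scheme}
\begin{aligned}
Y^n_t&=y_i+\sum_{j<i}K_{i-j}\bigl(M^n_{t_{j+1}}-M^n_{t_j}\bigr)+K_0\bigl(M^n_t-M^n_{t_i}\bigr),\\
dM^n_t&=(b(t,Y^n_t)+m_t)\,dt+\eta(t,Y^n_t)\,dW_t,\\
dX^n_t&=X^n_tf(t,Y^n_t,N_{t_i})\,dB_t,\qquad X^n_0=x,
\end{aligned}
\end{equation}
with $M^n$ and $X^n$ continuous. On each interval this is the system of Lemma~\ref{step}, with $b,\eta,m$ multiplied by $K_0$. Let $Z_i=Y^n_{t_{i+1}-}$, so that $Z_i=y_i+\sum_{j\le i}K_{i-j}(M^n_{t_{j+1}}-M^n_{t_j})$. The renewal equation in \eqref{ren} gives the key identity
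\begin{equation}\label{reset}
Y^n_{t_i}=u_i+\sum_{j<i}q_{i-j}Z_j,\qquad\text{where}\quad u_i=y_i-\sum_{j<i}q_{i-j}y_j .
\end{equation}

Let $g_i(x_0,\dots,x_i)$ be the value of $g(t_i,\cdot)$ on the piecewise linear path through the points $(t_j,x_j)$. It is a continuous convex function of linear growth. Let $v_n((y_i);m)$ be the supremum of $E\,g_\iota(X^n_{t_0},\dots,X^n_{t_\iota})$ over stopping times $\iota\in\{0,\dots,n\}$ of $(\F_{t_i})$.

\begin{proposition}\label{discrete}
Assume {\rm(C2)} and {\rm(C3)}, let $f$ be bounded, and let $K_i,h_i,q_i$ be as in Lemma~\ref{renewal}. If $m\le0\le m'$, then $v_n((y_i);m)\le v_n((y_i+h_i);m')$.
\end{proposition}

\begin{proof}
Let $Q_i$ be the operator of Lemma~\ref{step} on $[t_i,t_{i+1}]$ with coefficients $K_0b$, $K_0\eta$ and $f(\cdot,\cdot,N_{t_i})$. For $u\in\R^n$ we define functions $U_i(x_0,\dots,x_i;z_0,\dots,z_{i-1};u)$, which also depend on the path of $N$ up to $t_i$. Put $U_n=g_n$ and
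\begin{equation}\label{dp}
U_i=\max\Bigl\{g_i,\ E\Bigl[(Q_iU_{i+1})\Bigl(x_i,\,u_i+\sum_{j<i}q_{i-j}z_j\Bigr)\Bigm|N_s,\ s\le t_i\Bigr]\Bigr\}.
\end{equation}
Here $Q_i$ acts on the variables $(x_{i+1},z_i)$ with all other arguments frozen. The expectation is an integral against a regular conditional law of $N$.

We claim that $U_i$ is continuous in $(x_j),(z_j),u$, is bounded in modulus by $C(1+x_0+\dots+x_i)$, is convex in $(x_0,\dots,x_i)$, and is nondecreasing in each $z_j$ and each $u_j$. Suppose this holds for $U_{i+1}$. Continuity and the growth bound are inherited because $f$ is bounded and $b,\eta$ are Lipschitz. The operator $Q_i$ substitutes $x_{i+1}=x_iR$ and integrates over a law of $(R,z_i)$ which does not depend on the $x_j$. So it preserves joint convexity. It also preserves monotonicity in the frozen arguments. By Lemma~\ref{step}(i), the result is nondecreasing in the starting point $u_i+\sum_{j<i}q_{i-j}z_j$, and all the $q_{i-j}$ are nonnegative. Averaging over $N$ and taking the maximum with $g_i$ preserve these properties. This proves the claim.

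Let $(V_i)$ be the Snell envelope of the problem $v_n((y_i);m)$, and let $u$ be given by \eqref{reset}. We show by backward induction that
\[
V_i\le U_i(X^n_{t_0},\dots,X^n_{t_i};Z_0,\dots,Z_{i-1};u).
\]
This is an equality for $i=n$. Given $\F_{t_i}$ and the whole path of $N$, the increments of $(B,W)$ after $t_i$ are still Brownian. So the induction hypothesis, Lemma~\ref{step}(ii) and \eqref{reset} give
\[
E[V_{i+1}\mid\F_{t_i}\vee\sigma(N)]\le(Q_iU_{i+1})\Bigl(X^n_{t_i},\,u_i+\sum_{j<i}q_{i-j}Z_j\Bigr).
\]
By independence, the law of $N$ given $\F_{t_i}$ is its law given its own past. Taking conditional expectations and using \eqref{dp} completes the induction.

Hence $v_n((y_i);m)\le U_0(x;u)$. The same argument with reversed inequalities gives $v_n((y_i+h_i);m')\ge U_0(x;u')$, where $u'$ is formed from $(y_i+h_i)$. Finally, $u_i'\ge u_i$ for all $i$ by \eqref{ren}.
\end{proof}

The next lemma is proved in the Appendix.

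\begin{lemma}\label{conv}
Assume {\rm(C1)--(C3)} and let $f$ be bounded. If $\bar K^n\to K$ and $\bar y^n\to y$ in $L^2[0,T]$, then $v_n((y_i);m)\to v(x,y;m)$ and $E\,g_n(X^n_{t_0},\dots,X^n_{t_n})\to E\,g(T,X)$.
\end{lemma}

\begin{theorem}\label{main}
Assume {\rm(C1)--(C3)}, let $K$ be completely positive and let $\rho\in[-1,1]$. Let $y\preceq y'$ be continuous and let $m\le0\le m'$. Denote the corresponding asset prices by $X$ and $X'$. Suppose that $g$ is bounded, or that $X$ and $X'$ are martingales. Then
\[
v(x,y;m)\le v(x,y';m')\qquad\text{and}\qquad E\,g(T,X)\le E\,g(T,X').
\]
\end{theorem}

\begin{proof}
Let $f$ be bounded. Apply Lemma~\ref{renewal} to $h=y'-y$, and take $y_i=y(t_i)$. The first inequality follows from Proposition~\ref{discrete} and Lemma~\ref{conv}. The second is proved in the same way, with the maximum in \eqref{dp} omitted.

To remove the bound on $f$ we use the following fact.
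\begin{itemize}
\item[(U)] Let $X^n$ be positive martingales starting from $x$, and suppose that $X^n_T$ converges in law to a variable with mean $x$. Then the variables $g(\tau,X^n)$, for all $n$ and all stopping times $\tau\le T$, are uniformly integrable.
\end{itemize}
Indeed, the $X^n_T$ are uniformly integrable. So are their conditional expectations $X^n_\tau$ and the averages $T^{-1}\int_0^TX^n_s\,ds$. Now use the growth bound in (C3).

Replace $f$ by $f\wedge n$. This leaves $Y$ unchanged and makes the asset price a martingale. The new price agrees with $X$ on the event $\{\sup_t\sigma_t\le n\}$, whose probability tends to one. By the boundedness of $g$, or by (U), the expected gains converge uniformly in $\tau$. The same holds for $X'$.
\end{proof}

\begin{remark}\label{drift}
(i) The theorem compares two drift functions $b\le b'$: take $m=0$ and $m'_t=b'(t,Y'_t)-b(t,Y'_t)$, where $Y'$ is the solution with drift $b'$.

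(ii) Some assumption is needed for unbounded $g$, because the gains $\pm\omega_t$ force $EX_T=EX_T'$.

(iii) If the hypotheses hold for every $T$ and $|g(t,\cdot)|\le Ce^{-rt}$ with $r>0$, then letting $T\to\infty$ gives the result for perpetual options.
\end{remark}

\section{The non-Lipschitz case}\label{s3}

We return to \eqref{X} and \eqref{Y}, without $N$ and $m$. Throughout this section $K$ is completely positive, and (C1) and (C3) hold. We weaken the assumption on $\eta$ as follows.

\begin{itemize}
\item[(C2$'$)] The functions $b$ and $f$ are as in (C2). The function $\eta$ is a locally uniform limit of functions $\eta_n$ which satisfy (C2) and a common linear growth bound. The solutions $Y^n$ of \eqref{Y} with coefficient $\eta_n$ take values in a closed set $\mathcal S\subseteq\R$. All continuous weak solutions $(X,Y)$ of \eqref{X}, \eqref{Y} with $Y$ in $\mathcal S$ have the same law.
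\end{itemize}

The supremum in \eqref{v} is now taken over stopping times of the filtration $(\HH_t)$ generated by $(X,Y)$. Let $X^n$ and $v^n$ be the asset price and the value in the model of Section~\ref{s2} with coefficients $b$, $\eta_n$ and $f\wedge n$. The next proof follows the approach of Lamberton and Pag\`es \cite{LP}.

\begin{proposition}\label{stab}
Under {\rm(C2$'$)}, $(X^n,Y^n)$ converges in law to a weak solution $(X,Y)$. If $g$ is bounded or $X$ is a martingale, then $v^n\to v(x,y)$ and $E\,g(T,X^n)\to E\,g(T,X)$.
\end{proposition}

\begin{proof}
The laws of $Y^n$ on $C[0,T]$ are tight by the moment and H\"older bounds in \cite[Lemmas 2.4 and 3.1]{ALP}. Let $\tau_n$ be a $1/n$-optimal time for $v^n$. Every subsequence has a further subsequence along which $(Y^n,B,W,\tau_n)$ converges in law. By \cite[Theorem 2.2]{KP}, the stochastic integrals defining $\log X^n$ and $M^n=\int b(t,Y^n)\,dt+\int\eta_n(t,Y^n)\,dW$ converge jointly with it. Denote the limit by $(X,Y,M,B,W,\tau)$. Let $(\G_t)$ be generated by these processes and by $(\tau\wedge t)_{t\le T}$.

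Independence is preserved under weak convergence, so $B$ and $W$ are $(\G_t)$-Brownian motions. Equation \eqref{Y} is equivalent to $L*(Y-y)=M$ \cite[Lemma 2.6]{ALP}, and this identity passes to the limit. So $(X,Y)$ is a weak solution with $Y$ in $\mathcal S$. This gives convergence in law, and (U) then gives convergence of the European values. It also gives $v^n\to E\,g(\tau,X)$ along the subsequence.

\emph{Upper bound.} We first show that
\begin{equation}\label{imm}
E[F\mid\G_t]=E[F\mid\HH_t]\qquad\text{for all bounded $\HH_T$-measurable $F$.}
\end{equation}
The processes $\log(X/x)+\frac12\int\sigma^2dt$ and $L*(Y-y)-\int b\,dt$ are $(\HH_t)$-adapted. By the representation theorem \cite[Theorem II.7.1$'$]{IW}, $(X,Y)$ has the law of a weak solution precisely when these two processes are local martingales, starting from zero, with brackets $\int\sigma^2dt$, $\rho\int\sigma\eta\,dt$ and $\int\eta^2dt$. After localization, this says that certain bounded $(\HH_t)$-adapted processes are martingales. Under $P$ they are even $(\G_t)$-martingales.

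Let $\xi\ge1$ be bounded and $\G_t$-measurable, and let $dP'=\xi\,E[\xi\mid\HH_t]^{-1}dP$. The processes just described are martingales in $(\HH_s)$ under $P'$. Before time $t$ this holds because $P'=P$ on $\HH_t$. After time $t$ it holds because the density is $\G_t$-measurable. Uniqueness in law gives $P'=P$ on $\HH_T$. Applying this to $F\,E[\xi\mid\HH_t]$ yields $E[\xi F]=E[\xi\,E[F\mid\HH_t]]$, which proves \eqref{imm}.

By \eqref{imm}, the $(\HH_t)$-Snell envelope of $g(t,X)$ on any finite grid is a $(\G_t)$-supermartingale on that grid. Let $\tau'$ be the first grid point strictly after $\tau$, or $T$ if there is none. Then $E\,g(\tau',X)\le v(x,y)$. If $X$ is a martingale, it is a $(\G_t)$-martingale by \eqref{imm}, so (U) applies. Refining the grid gives $E\,g(\tau,X)\le v(x,y)$. Thus $\limsup v^n\le v(x,y)$.

\emph{Lower bound.} By the same rounding it suffices to consider an $(\HH_t)$-stopping time with values in a grid $s_0<\dots<s_J=T$. Its expected gain is
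\[
\sum_{i=0}^JE\Bigl[g(s_i,X)\,a_i\prod_{j<i}(1-a_j)\Bigr],
\]
where $a_i$ is a $\{0,1\}$-valued Borel functional of $(X,Y)|_{[0,s_i]}$ and $a_J=1$. At an arbitrarily small cost we can replace the $a_i$, $i<J$, by continuous $[0,1]$-valued functionals. The same expression evaluated on $(X^n,Y^n)$ is then the gain of a randomized stopping time, so it is at most $v^n$. It converges as $n\to\infty$. Hence $\liminf v^n\ge v(x,y)$.
\end{proof}

Theorem~\ref{main}, Remark~\ref{drift}(i) and Proposition~\ref{stab} together give the following.

\begin{theorem}\label{weak}
Consider two models satisfying {\rm(C2$'$)} with the same $x,K,\rho,f$ and $(\eta_n)$, and with $y\preceq y'$ and $b\le b'$. Suppose that $g$ is bounded, or that both asset prices are martingales. Then the European and American values in the first model do not exceed those in the second.
\end{theorem}

\section{Strict monotonicity in the lognormal case}\label{s4}

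Consider the model \eqref{logn}. In this section $K$ is completely positive and satisfies (C1), $|\rho|<1$, and $y$ is only required to be bounded and measurable. By Fernique's theorem, $\sup_t\sigma_t$ and $1/\inf_t\sigma_t$ have moments of all orders. Put $\Lambda=\log X_T$. For a strike $k>0$ define
\[
p(y)=E(k-X_T)^+,\qquad J(h)=\int_0^Th_t\sigma_t\,(dB_t-\sigma_t\,dt),\qquad \V(h)=-E\bigl[X_T1_{\{X_T<k\}}J(h)\bigr].
\]
Given $W$, the variable $\Lambda$ is Gaussian with variance $(1-\rho^2)\int_0^T\sigma_t^2dt$. Let $n_W$ be its conditional density.

For bounded deterministic $h$, $J(h)$ is the $L^2$-derivative of $\Lambda$ with respect to $y$ in the direction $h$. The function $l\mapsto(k-e^l)^+$ is Lipschitz and $\Lambda$ has no atoms. Hence
\begin{equation}\label{deriv}
\frac{d}{d\varepsilon}p(y+\varepsilon h)\Big|_{\varepsilon=0}=\V(h).
\end{equation}
The definition of $\V(h)$ makes sense for all $h\in L^2[0,T]$, and we shall need it for $h=K$. Its sign is not apparent. The next lemma supplies the required positivity.

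\begin{lemma}\label{bern}
Let $h\succeq0$ and let $c:[0,T]\to[0,\infty)$ be bounded and measurable. For a.e.\ $t$ there is a measure $\pi_t\ge0$ on $[0,\infty)$, of mass $h(t)$, with the following property. Whenever $\operatorname{Re}z\le0$, the function $Z^z(t)=\int e^{za}\pi_t(da)$ solves
\begin{equation}\label{Z}
Z^z=h+zK*(cZ^z).
\end{equation}
The measure $\pi_t$ depends measurably on $t$ and $c|_{[0,t]}$.
\end{lemma}

\begin{proof}
The operator $A\phi=K*(c\phi)$ maps $L^2[0,T]$ into $C[0,T]$. It has spectral radius zero on both spaces, as one sees by weighting the norms with $e^{-\beta t}$. So \eqref{Z} has the unique solution
\begin{equation}\label{series}
Z^z(t)=h(t)+\sum_{j\ge1}z^jA^jh(t),
\end{equation}
which is entire in $z$ for each $t$.

Let $\lambda\ge0$ and let $\mu\ge0$ be a finite measure. We claim that $\phi=(I+\lambda A)^{-1}(K*\mu)$ is nonnegative. Choose $\alpha>\lambda\sup c$. Then $\phi+\alpha K*\phi=K*\mu+K*((\alpha-\lambda c)\phi)$, or equivalently
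\[
\phi=r_\alpha*\mu+r_\alpha*\bigl((\alpha-\lambda c)\phi\bigr).
\]
Since $r_\alpha\ge0$ by Remark~\ref{cprem}(i), every term of the Neumann series for this equation is nonnegative. This proves the claim.

It follows that $Z^{-\lambda}\ge0$ and that $(I+\lambda A)^{-1}A$ preserves nonnegativity. Therefore
\[
(-\partial_\lambda)^jZ^{-\lambda}=j!\,\bigl\{(I+\lambda A)^{-1}A\bigr\}^jZ^{-\lambda}\ge0 .
\]
Using rational $\lambda$ and continuity, we see that $\lambda\mapsto Z^{-\lambda}(t)$ is completely monotone for a.e.\ $t$. Bernstein's theorem provides $\pi_t$. The representation extends to $\operatorname{Re}z\le0$ by analytic continuation. Measurability follows from that of the Laplace transform \eqref{series}.
\end{proof}

\begin{theorem}\label{vega}
Let $h\succeq0$ be nonzero, and let $\pi_t$ be the random measures given by Lemma~\ref{bern} with $c=\sigma$. Then, for every strike $k>0$,
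\[
\V(h)=k\,\varphi(\log k)>0,\qquad\text{where}\quad
\varphi(l)=E\int_0^T\sigma_t^2\int n_W(l-\rho\nu a)\,\pi_t(da)\,dt .
\]
\end{theorem}

\begin{proof}
The function $\varphi$ is strictly positive, and its integral is $E\int_0^T\sigma_t^2h(t)\,dt<\infty$. It is bounded and continuous because $n_W\le C/\inf_t\sigma_t$.

Write $W=\rho B+\sqrt{1-\rho^2}\,B^\perp$ with $B^\perp$ independent of $B$. Let $D$ and $D^\perp$ be the Malliavin derivatives with respect to $B$ and $B^\perp$; see \cite[Chapter 1]{Nu}. Put $K=0$ on $(-\infty,0)$. Then $D_s\sigma_t=\rho\nu K(t-s)\sigma_t$. So $\Lambda\in\mathbb D^{1,2}$, and
\begin{equation}\label{mall}
D_s\Lambda=\sigma_s+\rho\nu J\bigl(K(\cdot-s)\bigr),\qquad D^\perp_s\Lambda=\sqrt{1-\rho^2}\,\nu J\bigl(K(\cdot-s)\bigr).
\end{equation}

Fix $\xi\in\R$ and let $Z_t=\int e^{i\xi\rho\nu a}\pi_t(da)$. This process is adapted to the filtration of $W$, and $|Z_t|\le h(t)$. Gaussian integration by parts and the stochastic Fubini theorem give
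\begin{align*}
E\Bigl[e^{i\xi\Lambda}\int_0^T\sigma_sZ_s\,dB_s\Bigr]
&=i\xi\,E\Bigl[e^{i\xi\Lambda}\int_0^T\sigma_sZ_s\,D_s\Lambda\,ds\Bigr]\\
&=i\xi\,E\Bigl[e^{i\xi\Lambda}\int_0^T\sigma_s^2Z_s\,ds\Bigr]+E\bigl[e^{i\xi\Lambda}J\bigl(i\xi\rho\nu K*(\sigma Z)\bigr)\bigr].
\end{align*}
By \eqref{Z}, the argument of the last $J$ is $Z-h$. Since $J(Z)=\int\sigma Z\,dB-\int\sigma^2Z\,ds$, the stochastic integrals involving $Z$ cancel. We are left with
\[
E\bigl[e^{i\xi\Lambda}J(h)\bigr]=(i\xi-1)\,E\Bigl[e^{i\xi\Lambda}\int_0^T\sigma_t^2Z_t\,dt\Bigr]=(i\xi-1)\int e^{i\xi l}\varphi(l)\,dl .
\]
The second equality comes from conditioning on $W$.

So the finite signed measure $E[J(h);\Lambda\in dl]$ equals $-\varphi'-\varphi$ as a distribution. Equivalently, $-e^lE[J(h);\Lambda\in dl]$ is the derivative of $e^l\varphi(l)$. This function is continuous and vanishes at $-\infty$. Integrating over $(-\infty,\log k)$ gives the formula.
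\end{proof}

\begin{remark}
By \eqref{series}, the $j$th moment of $\pi_t$ is $j!\,A^jh(t)$, and these moments determine $\pi_t$. Take $h=1$ and let $I_t$ be as in \eqref{introvega}. The Markov property of $S$ gives Kac's moment formula $E[I_t^j\mid W]=j!\,A^j1(t)$. So $\pi_t$ is the conditional law of $I_t$. For $\phi\in C_c^\infty(0,\infty)$, integrating the theorem against $\phi''(k)\,dk$ gives \eqref{introvega}.
\end{remark}

\section{Necessity in the lognormal case}\label{s5}

We stay with \eqref{logn}, but now assume only (C1) of the kernel. Fix $\rho\in[-1,0)$ and, without loss of generality, $x=1$.

The idea is as follows. Under the measure which takes the asset as num\'eraire, negative correlation feeds the volatility back into its own equation with a negative sign. If $K$ is not completely positive, this feedback can overshoot, so that a volatility which starts higher ends lower.

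\begin{proposition}\label{counter}
Let $h\in C[0,T]$ and $\lambda>0$, and let $Z_\lambda$ solve $Z_\lambda+\lambda K*Z_\lambda=h$. If $Z_\lambda(T)<0$, then there are $\nu>0$, $y\in C[0,T]$ and $k>0$ such that $p(y+h)<p(y)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a deterministic equation.} For $w\in C[0,T]$, every continuous solution of
\[
\phi+K*e^\phi=w
\]
satisfies $\phi\le w$. So the exponential may be truncated above $\max w$, which makes it Lipschitz. Hence there is a unique solution $\Phi(w)\le w$, and $\Phi$ is continuous on $C[0,T]$.

\emph{Step 2: the small-noise limit of an entropy.} Take $y=w-\log(|\rho|\nu)$. Put $\psi_t=\log(|\rho|\nu\sigma_t)$ and $W^*=W-\rho\int_0^\cdot\sigma_t\,dt$. Writing $K*dW$ for the stochastic convolution, we have
\[
\psi=w+\nu K*dW=w+\nu K*dW^*-K*e^{\psi}.
\]
That is, $\psi=\Phi(w+\nu K*dW^*)\le w+\nu K*dW^*$.

We check that $X$ is a martingale, by the argument of Gassiat \cite{Ga}. Let $\tau_R=\inf\{t:\psi_t\ge R\}$. Under the measure with density $X_{\tau_R\wedge T}$, the process $W^*$ agrees up to $\tau_R$ with a Brownian motion. So
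\[
E[X_{\tau_R};\tau_R\le T]\le P\Bigl(\max_{[0,T]}(w+\nu K*dW)\ge R\Bigr)\longrightarrow0\qquad(R\to\infty),
\]
and $EX_T=1$.

Under $dP^*=X_T\,dP$, the processes $W^*$ and $B^*=B-\int_0^\cdot\sigma_t\,dt$ are Brownian motions, and $\log X_T=\int\sigma\,dB^*+\frac12\int\sigma^2dt$. The bound on $\psi$ and Fernique's theorem give $E^*\int\sigma^2dt<\infty$. They also justify dominated convergence in
\begin{equation}\label{entropy}
2\rho^2\nu^2\,E[X_T\log X_T]=E^*\int_0^Te^{2\psi_t}dt\longrightarrow\int_0^Te^{2\Phi(w)}dt\qquad(\nu\downarrow0).
\end{equation}

\emph{Step 3: choice of the curve.} We construct $w$ such that
\begin{equation}\label{reverse}
\int_0^Te^{2\Phi(w+h)}dt<\int_0^Te^{2\Phi(w)}dt .
\end{equation}
Given a continuous $c>0$, let $Z$ solve $Z+K*(cZ)=h$. Define $\phi$ and $w$ by
\[
e^\phi=\frac{cZ}{e^Z-1},\qquad w=\phi+K*e^\phi,
\]
where $z/(e^z-1)$ is read as $1$ at $z=0$. Then $e^{\phi+Z}-e^\phi=cZ$. So $\Phi(w)=\phi$ and $\Phi(w+h)=\phi+Z$. The left side of \eqref{reverse} minus the right side is therefore
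\begin{equation}\label{diff}
\int_0^Tc^2\,\Psi(Z)\,dt,\qquad \Psi(z)=z^2\coth(z/2),\quad\Psi(0)=0 .
\end{equation}
The function $\Psi$ is continuous and has the sign of $z$.

For small $\varepsilon$, let $c=\lambda$ on $[0,T-\varepsilon]$ and $c=\varepsilon^{-1/2-\gamma/4}$ on $[T-\varepsilon/2,T]$, with linear interpolation in between. Then $Z=Z_\lambda$ on $[0,T-\varepsilon]$, and
\[
\|Z-Z_\lambda\|_\infty\le\varepsilon^{-1/2-\gamma/4}\Bigl(\int_0^\varepsilon K\,dt\Bigr)\bigl(\|Z-Z_\lambda\|_\infty+\|Z_\lambda\|_\infty\bigr).
\]
By (C1), $\int_0^\varepsilon K\,dt=O(\varepsilon^{(1+\gamma)/2})$. So $Z\to Z_\lambda$ uniformly as $\varepsilon\downarrow0$. Since $Z_\lambda(T)<0$, there is $a>0$ such that $\Psi(Z)\le-a$ on $[T-\varepsilon,T]$ for all small $\varepsilon$. Thus \eqref{diff} is at most $C-\frac a2\varepsilon^{-\gamma/2}$. This is negative for small $\varepsilon$, which proves \eqref{reverse}.

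\emph{Step 4: conclusion.} Let $X$ and $X'$ correspond to $y$ and $y+h$. By \eqref{entropy} and \eqref{reverse}, $E[X_T'\log X_T']<E[X_T\log X_T]$ for small $\nu$. Both processes are martingales. The identity
\[
s\log s=s-1+\int_0^1(k-s)^+\frac{dk}k+\int_1^\infty(s-k)^+\frac{dk}k
\]
and put--call parity therefore give
\[
\int_0^\infty\bigl\{E(k-X_T')^+-E(k-X_T)^+\bigr\}\frac{dk}k<0 .
\]
So the integrand is negative for some $k$.
\end{proof}

Call $h\in C[0,\infty)$ \emph{price increasing} if $p(y+h)\ge p(y)$ for all $\nu,T,k>0$ and all $y\in C[0,T]$. The shift $h=1$ raises the level of $\log\sigma$. A shift $h=K*m$ with $m\ge0$ raises its drift.

\begin{theorem}\label{nec}
Assume {\rm(C1)} and let $\rho\in[-1,0)$.
\begin{itemize}
\item[\rm(i)] The kernel $K$ is completely positive if and only if the constant $1$ and all functions $K*m$, with $m\ge0$ continuous, are price increasing.
\item[\rm(ii)] If $K$ is completely positive, then $h\in C[0,\infty)$ is price increasing if and only if $h\succeq0$ on every interval $[0,T]$.
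\end{itemize}
\end{theorem}

\begin{proof}
If $K$ is completely positive and $h\succeq0$, then $h$ is price increasing by Theorem~\ref{main}. This gives one implication in each part. For the converses, Proposition~\ref{counter} shows that a price increasing $h$ has $Z_\lambda\ge0$ on $[0,\infty)$ for every $\lambda>0$.

(i) For $h=1$ we have $Z_\lambda=s_\lambda$, and for $h=K*m$ we have $Z_\lambda=r_\lambda*m$. So $s_\lambda\ge0$ and $r_\lambda\ge0$, and Remark~\ref{cprem}(i) applies.

(ii) Convolving the equation for $Z_\lambda$ with $L$ gives
\[
\lambda\int_0^TZ_\lambda\,dt=L*(h-Z_\lambda)(T)\le L*h(T).
\]
So $Z_\lambda\to0$ in $L^1[0,T]$ as $\lambda\to\infty$. Along a subsequence, the measures $\mu_\lambda=\lambda Z_\lambda\,dt$ converge weakly on $[0,T]$ to some $\mu\ge0$. For bounded $\phi$ the function $s\mapsto\int_s^TK(t-s)\phi(t)\,dt$ is continuous. We may therefore test $K*\mu_\lambda=h-Z_\lambda$ against $\phi$ and pass to the limit. This gives $K*\mu=h$.
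\end{proof}

\begin{corollary}\label{frac}
Let $K(t)=t^{H-1/2}$ with $0<H<1$. Fix $\rho\in[-1,0)$, $\nu>0$ and $a>1$.
\begin{itemize}
\item[\rm(i)] The inequality $p(y+\log a)\ge p(y)$ holds for all $T$, $k$ and continuous $y$ if and only if $H\le1/2$.
\item[\rm(ii)] For every $H$ there are $T$, $k$ and continuous curves with $y<y'$ on $[0,T]$ such that $p(y')<p(y)$.
\end{itemize}
\end{corollary}

\begin{proof}
For $H\le1/2$, the inequality in (i) is Theorem~\ref{main}. For the remaining assertions, take $h=\log a$ and $H>1/2$ in (i), and $h(t)=e^{-t}$ in (ii). Suppose that $Z_1\ge0$ on $[0,\infty)$. Then $Z_1\le h$, and the Laplace transforms satisfy
\[
\hat Z_1(s)=\frac{\hat h(s)}{1+C_Hs^{-H-1/2}}\longrightarrow0\qquad(s\downarrow0),
\]
with a constant $C_H>0$. This forces $Z_1\equiv0$, although $Z_1(0)=h(0)>0$. So $Z_1(T)<0$ for some $T$, and Proposition~\ref{counter} gives an example with some parameter $\nu_0$.

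The process $(X_{\theta t})$ is again of the form \eqref{X}, \eqref{logn}. It has parameter $\nu_0\theta^H$, curve $y(\theta\,\cdot)+\frac12\log\theta$ and horizon $T/\theta$. Choose $\theta$ with $\nu_0\theta^H=\nu$.
\end{proof}

\begin{remark}
In these examples $X$ is a martingale, so $p(y)$ is also the value \eqref{v} of the American put at zero interest rate. An interest rate $r>0$ changes the gain to $(ke^{-rt}-X_t)^+$ and changes the value by at most $krT$. So monotonicity also fails for American puts when $r$ is small.
\end{remark}

\section{Application to option pricing}\label{s6}

With interest rate $r$ and dividend yield $q$, the American put has the gain
\[
g(t,\omega)=e^{-rt}\bigl(k-e^{(r-q)t}\omega_t\bigr)^+ .
\]
It is bounded and satisfies (C3). The same is true of fixed-strike arithmetic Asian puts and of lookback puts paying $(k-\min_{s\le t}\omega_s)^+$. Calls and Asian calls satisfy (C3), and are covered when $X$ is a martingale.

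\begin{corollary}
Assume {\rm(C1)--(C3)}, let $K$ be completely positive and let $g$ be bounded.
\begin{itemize}
\item[\rm(i)] Let $y\preceq y'$. If immediate exercise is optimal at $(x,y')$, then it is optimal at $(x,y)$. In particular, the critical price of the American put is nonincreasing for the order $\preceq$.
\item[\rm(ii)] Suppose that the drift in \eqref{Y} is only known to be a progressive process $\beta$ with $b_1(t,Y_t)\le\beta_t\le b_2(t,Y_t)$, where $b_1\le b_2$ satisfy {\rm(C2)}. Then the lowest and highest values of the option over all such models are attained by the drifts $b_1$ and $b_2$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), the gain from immediate exercise is at most $v(x,y)$, and $v(x,y)\le v(x,y')$. For (ii), apply Theorem~\ref{main} with $b=b_1$ and $m'_t=\beta_t-b_1(t,Y_t)$, and then with $b=b_2$ and $m_t=\beta_t-b_2(t,Y_t)$. The moment condition on $m$ and $m'$ follows from the linear growth of the coefficients \cite[Lemma 3.1 and Remark 3.2]{ALP}.
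\end{proof}

The next result extends the market completion theorem of Romano and Touzi \cite{RT} to lognormal volatility with memory.

\begin{corollary}\label{complete}
In the setting of Section~\ref{s4}, let $(\F_t)$ be the filtration of $(B,W)$. Fix any strike $k>0$ and let $\Pi_t=E[(k-X_T)^+\mid\F_t]$. Then
\begin{equation}\label{hedge}
d\Pi_t=\Delta_t\,dX_t+\nu\V_t\,dW_t,\qquad\text{with }\V_t>0\quad dt\otimes dP\text{-a.e.}
\end{equation}
Consequently every square-integrable $\F_T$-measurable claim is a constant plus a stochastic integral with respect to the pair $(X,\Pi)$.
\end{corollary}

\begin{proof}
The Clark--Ocone formula and \eqref{mall} give the representation in \eqref{hedge}, with
\[
X_t\Delta_t=-E[X_T1_{\{X_T<k\}}\mid\F_t],\qquad \V_t=-E\bigl[X_T1_{\{X_T<k\}}J\bigl(K(\cdot-t)\bigr)\bigm|\F_t\bigr].
\]
Fix $t<T$. Given $\F_t$, the process $X_{t+\cdot}$ follows the lognormal model with horizon $T-t$, initial price $X_t$ and initial curve
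\[
u\longmapsto y(t+u)+\nu\int_0^tK(t+u-s)\,dW_s .
\]
This curve is a.s.\ bounded, by (C1) and Kolmogorov's criterion. The variable $\V_t$ is the quantity $\V(K)$ of this model. Now $K=K*\delta_0\succeq0$, and $K$ is nonzero on $[0,T-t]$ because $K*L=1$. So $\V_t>0$ by Theorem~\ref{vega}.

The matrix which maps $(dB,dW)$ to $(dX,d\Pi)$ is therefore invertible a.e. The last assertion follows from the martingale representation theorem.
\end{proof}

A common way to calibrate the model is to fit a step function in $y$ to one option price per maturity. This problem has at most one solution.

\begin{corollary}\label{calib}
In the setting of Section~\ref{s4}, let $0=T_0<\dots<T_n$ and $y=y^0+\sum_{i=1}^na_i1_{[T_{i-1},\infty)}$, with $y^0$ fixed. For each $i$ choose a European put with maturity $T_i$. The map from $(a_1,\dots,a_n)$ to the prices of these puts is injective.
\end{corollary}

\begin{proof}
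The $i$th price depends only on $a_1,\dots,a_i$. It is strictly increasing in $a_i$ by Remark~\ref{cprem}(iii), \eqref{deriv} and Theorem~\ref{vega}.
\end{proof}

\section{Examples}\label{s7}

\emph{The rough Bergomi model} \cite{BFG}. This is \eqref{logn} with $K(t)=t^{H-1/2}$, $H<1/2$, and
\[
y(t)=\tfrac12\log\xi(t)-\frac{\nu^2t^{2H}}{2H},
\]
where $\xi(t)=E\sigma_t^2$ is the forward variance curve. The measure $L$ is a multiple of $t^{-H-1/2}dt$. By Remark~\ref{cprem}(iii), two positive continuous curves $\xi,\xi'$ are ordered in our sense exactly when
\begin{equation}\label{RL}
t\longmapsto\int_0^t(t-s)^{-H-1/2}\log\frac{\xi'(s)}{\xi(s)}\,ds\quad\text{is nondecreasing.}
\end{equation}
In other words, $\log(\xi'/\xi)$ must have a nonnegative Riemann--Liouville derivative of order $H+1/2$.

Under \eqref{RL}, European and American values are ordered for all bounded gains satisfying (C3) and all $\rho$. For $\rho\le0$ the asset price is a martingale \cite{Ga}, so unbounded gains are covered too, and $X_T$ increases in the convex order. For $|\rho|<1$, Corollaries~\ref{complete} and~\ref{calib} apply. For $\rho<0$, Theorem~\ref{nec}(ii) shows that \eqref{RL} is the weakest condition on the ratio $\xi'/\xi$ which works for all $\xi$, $\nu$ and maturities. The condition $\xi'>\xi$ is not enough.

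\medskip
\emph{Multi-factor Bergomi models} \cite{Be}. Let
\[
\sigma_t=\exp\Bigl\{y(t)+\sum_{j=1}^d\int_0^tK^{(j)}(t-s)\,dW^j_s\Bigr\},
\]
where $(B,W^1,\dots,W^d)$ is a correlated Brownian motion with $\langle B,W^j\rangle_t=\rho_jt$. Let the kernels be completely monotone and satisfy (C1). Exponential kernels give the classical models. Suppose that $\rho_j\le0$ for all $j$, and that some $\rho_j$ is nonzero.

The processes $\tilde W^j=W^j-\rho_jB$ are jointly independent of $B$. Put $W=-B$ and $K=\sum_j|\rho_j|K^{(j)}$. Then
\[
\sigma=\exp(Y+G),\qquad Y=y+K*dW,\qquad G=\sum_jK^{(j)}*d\tilde W^j .
\]
Theorem~\ref{main} applies with $N=(G,\tilde W^1,\dots,\tilde W^d)$. So European and American put prices increase with the level of the forward variance curve, whatever the correlations between the factors. The case where all $\rho_j\ge0$ is the same, with $W=B$.

\medskip
\emph{The rough Heston model} \cite{ER}. Take $K(t)=t^{H-1/2}$ with $H\le1/2$, a constant $y\ge0$, and
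\[
f(z)=\sqrt{z^+},\qquad b(z)=\kappa(\theta-z),\qquad\eta(z)=\nu\sqrt{z^+},\qquad\kappa,\theta,\nu>0 .
\]
Put $\eta_n(z)=\nu\min\{\sqrt{z^+},nz^+\}$ and $\mathcal S=[0,\infty)$. Since $b(0)\ge0$ and $\eta_n(0)=0$, the processes $Y^n$ are nonnegative \cite[Theorems 3.3 and 3.6]{ALP}. The solution $(X,Y)$ with $Y\ge0$ is unique in law, and $X$ is a martingale \cite[Theorem 7.1]{ALP}. So (C2$'$) holds.

By Theorem~\ref{weak}, for every gain satisfying (C3) and every $\rho$, the European and American values are nondecreasing in the initial variance $y$ and in the long-run variance $\theta$. For $H=1/2$ this contains the monotonicity of the Heston American put, proved in \cite{AJO} under the Feller condition and in \cite{LT} without it.

\section*{Appendix}

\begin{proof}[Completion of the proof of Lemma~\ref{renewal}]
Choose $a$ with $L[0,a]>0$. Then
\[
L[0,a]\int_0^tK\,ds\le\int_0^{t+a}K*L\,ds=t+a .
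\]
So both $\phi=K$ and $\phi=K*\mu$ lie in $L^2_{\rm loc}$ and satisfy $\int_0^t|\phi|\,ds\le C(1+t)$. For any such $\phi$, the numbers $\phi_i=\delta^{-1}\int\chi_i\phi\,dt$ are finite. We show that $\bar\phi^n\to\phi$ in $L^2[0,T]$.

For $i<n$ and $t\ge4T$ we have $\chi_i(t)\le2^ie^{-t/(2\delta)}\le e^{-t/(4\delta)}$. So the contribution of $[4T,\infty)$ to $\phi_i$ tends to zero uniformly in $i<n$, and we may assume that $\phi\in L^2[0,\infty)$. By Jensen's inequality,
\[
\delta\sum_i\phi_i^2\le\sum_i\int\chi_i\phi^2dt=\int\phi^2dt .
\]
So the maps $\phi\mapsto\bar\phi^n$ are contractions, and it suffices to treat Lipschitz $\phi$. The density $\chi_i/\delta$ has mean $t_{i+1}$ and variance $(i+1)\delta^2\le T\delta$. Hence $|\bar\phi^n-\phi|\le C\sqrt\delta$ on $[0,T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conv}]
For $s\le t$ with $t\in[t_i,t_{i+1})$ and $s\in[t_j,t_{j+1})$, put $K^n(t,s)=K_{i-j}$. Then \eqref{scheme} reads
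\[
Y^n_t=\bar y^n(t)+\int_0^tK^n(t,s)\,dM^n_s .
\]
For a.e.\ $s$ we have $K^n(t,s)=\bar K^n(t_{i+1}-s)$. So $\bar K^n\to K$ and (C1) imply
\[
\varepsilon_n:=\sup_{t<T}\int_0^t\bigl(K^n(t,s)-K(t-s)\bigr)^2ds\longrightarrow0 .
\]
Let $e_n(t)=E|Y^n_t-Y_t|^2$, which is bounded in $t$ for each $n$. The It\^o isometry, the Lipschitz condition and the moment bounds on $Y$ and $m$ give
\[
e_n(t)\le C\Bigl(|\bar y^n(t)-y(t)|^2+\varepsilon_n+\int_0^tK^n(t,s)^2e_n(s)\,ds\Bigr),
\]
with $C$ independent of $n$. We also have $K^n(t,s)=\bar K^n(t-t_j)$. Hence
\[
\sup_s\int_s^Te^{-\beta(t-s)}K^n(t,s)^2dt\le e^{\beta\delta}\int_0^Te^{-\beta t}\bar K^n(t)^2dt\longrightarrow\int_0^Te^{-\beta t}K(t)^2dt .
\]
Fix $\beta$ so large that this limit is less than $1/(2C)$. Integrate the inequality for $e_n$ against $e^{-\beta t}dt$. For large $n$ the last term can be absorbed into the left side, and we obtain $\int_0^Te_n\,dt\to0$.

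The function $f$ is bounded and continuous, and each path of $N$ is continuous at all but countably many times. So the volatility in \eqref{scheme} converges to $\sigma$ in $L^2(dt\otimes dP)$. It follows that $X^n\to X$ uniformly in probability. The same holds for the linear interpolation $\hat X^n$ of $(X^n_{t_i})$. Moreover $\sup_tX^n_t$ and $\sup_tX_t$ are bounded in $L^2$. By (C3),
\[
E\sup_{|s-t|\le\delta}\bigl|g(s,\hat X^n)-g(t,X)\bigr|\longrightarrow0 .
\]
Every stopping time can be rounded up to the grid. So this expectation bounds the difference of the American values, and it also bounds the difference of the European values.
\end{proof}

\end{document}
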